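\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}
\usepackage{sectsty}
\allsectionsfont{\sffamily}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{RepMain}{Theorem \ref{Main}}
\newtheorem*{RepDense}{Theorem \ref{TwoThirdsDense}}
\newtheorem*{RepClique}{Theorem \ref{TwoThirdsClique}}

\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\DefinedAs}{\mathrel{\mathop:}=}

\title{A short proof of Rabern's theorem on\\ graphs with dense neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rabern proved that a graph with $\omega \leq \Delta - 2k$ is $(\Delta-k)$-colorable if every neighborhood has average degree at least $\frac{6k^2}{6k^2+1}\Delta + k + 6$. We give a short proof that uses no list coloring. With one more lemma, the required average degree drops to $\frac23\Delta + 7k - 3$ for every $k \geq 1$. This answers a question of Rabern, and the same argument gives his sharper theorem for $k=1$.
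\end{abstract}

\section{Introduction}
Rabern \cite{rabern} colored graphs with dense neighborhoods by adapting the recoloring behind Haxell's strong coloring theorem \cite{haxell2004, abz}. We show that, after some pairs of vertices are identified, the strong coloring theorem applies as it stands. Graphs are finite and simple. Write $d(G)$ for the average degree of $G$ and $G_v$ for the subgraph induced on the neighbors of $v$. The background is Reed's conjecture \cite{reed} that
\[\chi \leq \ceil{\frac{\omega + \Delta + 1}{2}}.\]
Our first goal is the main theorem of \cite{rabern}, which is Theorem 5.6 there.

\begin{RepMain}[Rabern]
Let $k \geq 0$ and let $G$ have maximum degree $\Delta$. If $\omega(G) \leq \Delta - 2k$ and $d(G_v) \geq \frac{6k^2}{6k^2+1}\Delta + k + 6$ for all $v \in V(G)$, then $\chi(G) \leq \Delta - k$.
\end{RepMain}

The proof has three steps. A recoloring of four vertices puts each vertex of a critical subgraph in a big clique. The big cliques form disjoint clusters, and Hall's theorem colors each cluster with color classes of size at most two. Strong coloring then permutes the colors in each cluster so that these colorings fit together.

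The original proof relies on the Small Pot Lemma and a series of choosability results for joins, several taken from \cite{mules}. It also needs a structure theorem for the clusters, an induction on an auxiliary parameter, and a separate development for $k=1$ that uses Mader's theorem. None of these is needed here. We quote only Hall's theorem and, for $k=0$, Brooks' theorem. The known facts we use about strong coloring are proved in Sections \ref{StrongSection} and \ref{TransversalSection}.

Rabern asked whether the dependence on $k$ in $\frac{6k^2}{6k^2+1}$ can be made linear. One further double count makes the coefficient independent of $k$.

\begin{RepDense}
Let $k \geq 1$ and let $G$ have maximum degree $\Delta$. Suppose that $\omega(G) \leq \Delta - 2k$, or that $k = 1$ and $\omega(G) < \Delta$. If $d(G_v) \geq \frac23\Delta + 7k - 3$ for all $v \in V(G)$, then $\chi(G) \leq \Delta - k$.
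\end{RepDense}

For $k=1$ this is exactly Rabern's sharper result \cite[Theorem 4.9]{rabern}. We also strengthen his theorem on graphs in which each vertex lies in a clique on $\frac{2k}{2k+1}\Delta + 2k + 1$ vertices \cite[Theorem 5.4]{rabern}.

\begin{RepClique}
Let $k \geq 1$ and let $G$ have maximum degree $\Delta \geq 19k - 6$. Suppose that $\omega(G) \leq \Delta - 2k$, or that $k = 1$ and $\omega(G) < \Delta$. If each vertex lies in a clique on more than $\frac23\Delta + k + 1$ vertices, then $\chi(G) \leq \Delta - k$.
\end{RepClique}

We do not revisit the other results of \cite{rabern} on the Borodin--Kostochka conjecture, which says that $\chi \leq \max\set{\omega, \Delta-1}$ when $\Delta \geq 9$. A recent preprint of Wang \cite{wang} proves that conjecture. It covers the case $k=1$ of the theorems above, by a much longer argument. For general $k$, Murff and Arsiwalla \cite{murff} show that $\chi \leq \ceil{\frac23(\Delta + \ceil{\omega/2})}$ whenever $\omega \geq \frac56(\Delta+1)$. Their bound needs no density hypothesis, but at $\omega = \Delta - 2k$ it saves about $\frac23 k$ colors, where we need to save $k$.

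Several of our ingredients are borrowed. Grouping big cliques by intersection goes back to Kostochka \cite{kostochka} and is used in \cite{rabern}. Reed \cite{reed} colored dense sets by pairing nonadjacent vertices, and Molloy and Reed \cite{molloyreed} contracted the color classes of dense sets. Cranston and Rabern \cite{transitive} applied strong coloring directly to graphs partitioned into cliques. Moving an uncolored vertex is a device of Mozhan; see \cite{bigcliques}. What replaces the list coloring theory is the combination of these ideas with Lemmas \ref{DenseGivesClique} and \ref{FewNonneighbors}.

\section{Strong coloring}\label{StrongSection}
Nothing in this section is new. An \emph{independent transversal} of disjoint vertex sets $V_1, \ldots, V_r$ is an independent set consisting of one vertex from each $V_i$. We need the following form of Haxell's transversal theorem, whose proof is in Section \ref{TransversalSection}.

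\begin{lem}\label{Transversal}
Let $h > 0$ and let $V_1, \ldots, V_r$ be disjoint vertex sets in a graph $F$ with $\Delta(F) \leq h$. If $V_1 \neq \emptyset$ and $\card{V_i} \geq 2h$ for all $i \geq 2$, then $V_1, \ldots, V_r$ have an independent transversal.
\end{lem}

The next theorem is due to Haxell \cite{haxell2004}, and the proof to Aharoni, Berger and Ziv \cite{abz}.

\begin{thm}\label{Strong}
Let $q$ be a positive integer and $F$ a graph with $\Delta(F) \leq q/3$. For any partition of $V(F)$ into parts $V_1, \ldots, V_r$ of size at most $q$, there is a proper $q$-coloring of $F$ that repeats no color within a part.
\end{thm}
\begin{proof}
Add isolated vertices so that every part has size $q$, and induct on the number of edges. The edgeless case is clear. Take an edge $xy$ and a coloring $\pi$ of the required kind for $F - xy$. We are done unless $\pi(x) = \pi(y)$; say this color is $1$ and $x \in V_1$.

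Let $z_i$ be the vertex of $V_i$ colored $1$. For $i \geq 2$, let $W_i$ consist of the vertices of $V_i$ whose color does not appear on $N_F(z_i)$, so $\card{W_i} \geq 2q/3$. Lemma \ref{Transversal} gives an independent transversal $w_1, \ldots, w_r$ of $\set{x}, W_2, \ldots, W_r$ in $F$. Swap the colors of $z_i$ and $w_i$ for each $i \geq 2$. Now color $1$ is used exactly on the independent set $\set{w_1, \ldots, w_r}$. The other color classes stay independent, because $z_2, \ldots, z_r$ are pairwise nonadjacent and each receives a color that was absent from its neighborhood.
\end{proof}

\section{The recoloring tools}\label{ToolSection}
The following notation is used in all lemmas of Sections \ref{ToolSection}--\ref{TwoThirdsSection}. Let $k \geq 1$, let $G$ have maximum degree $\Delta > k$, and put $q \DefinedAs \Delta - k$. Suppose $G$ is not $q$-colorable, and let $H$ be a minimal induced subgraph that is not $q$-colorable. Neighborhoods and cliques are always taken in $G$.

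For each $x \in V(H)$ there is a $q$-coloring $\pi$ of $H - x$, which we view as a partial coloring of $G$. A vertex \emph{sees} the colors of its neighbors. A colored vertex is \emph{stuck} if it sees all $q-1$ colors other than its own, and \emph{free} otherwise. As in \cite{rabern}, let $O_u$ be the set of colored neighbors of $u$ whose color appears only once on $N(u)$.

\begin{lem}\label{Unique}
If $u$ sees $p$ colors and no color appears twice on $S \subseteq N(u)$, then $\card{S - O_u} \leq \Delta - p$. Here $S$ may contain uncolored vertices.
\end{lem}
\begin{proof}
All $p$ colors remain on $N(u)$ after $S - O_u$ is deleted.
\end{proof}

\begin{lem}\label{Stuck}
Let $x \in V(H)$. In any $q$-coloring of $H-x$, the vertex $x$ has a stuck neighbor of each color. In particular, it has at most $k$ free neighbors.
\end{lem}
\begin{proof}
The neighbors of $x$ with a given color are pairwise nonadjacent. If all were free, we could recolor them all and give that color to $x$, which would $q$-color $H$.
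\end{proof}

\section{Coloring with big cliques}\label{MainSection}
\subsection{The decomposition}
Let $t$ be an integer with $\frac23(\Delta+1) < t \leq \Delta + 1$ and put $s \DefinedAs \Delta + 1 - t$, so that $t > 2s$. Call a clique \emph{big} if it has exactly $t$ vertices. A vertex of a big clique has at most $s$ neighbors outside that clique.

Two big cliques with a common vertex lie in its closed neighborhood, so they share at least $2t - (\Delta+1) = t - s > t/2$ vertices. Hence intersecting is an equivalence relation on big cliques. A \emph{cluster} is the union of the cliques in one equivalence class. The clusters are pairwise disjoint, and a vertex in a cluster has at most $s$ neighbors outside it.

\begin{lem}\label{Pairs}
If $\omega(G) \leq \Delta - 2k$, then every cluster can be partitioned into at most $q$ independent sets of size at most two.
\end{lem}
\begin{proof}
Let $Q$ be a big clique of the cluster and let $R$ be the rest of the cluster. Each vertex of $R$ has at least $t - s$ neighbors in $Q$, and each vertex of $Q$ has at most $s$ neighbors in $R$. So $\card{R} \leq ts/(t-s) < \card{Q}$.

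For $X \subseteq R$, let $Y(X)$ be the set of vertices in $Q$ with a nonneighbor in $X$. Choose $X$ maximal subject to $\card{Y(X)} \leq \card{X}$; the empty set satisfies this condition. Put $K \DefinedAs Q - Y(X)$. Then $K \neq \emptyset$, and each vertex of $K$ is adjacent to all other vertices of $Q \cup X$. Thus $\card{Q \cup X} \leq \Delta + 1$.

Remove nonadjacent pairs from $Q \cup X$ until a clique $L$ remains, and note that $K \subseteq L$. The removed pairs and the singletons of $L$ partition $Q \cup X$ into
\[\frac{\card{Q \cup X} + \card{L}}{2} \leq \frac{(\Delta + 1) + (\Delta - 2k)}{2} = q + \frac12\]
sets, hence into at most $q$ sets.

For each nonempty $X' \subseteq R - X$, maximality gives
\[\card{Y(X)} + \card{Y(X') \cap K} = \card{Y(X \cup X')} > \card{X} + \card{X'},\]
so $\card{Y(X') \cap K} > \card{X'}$. By Hall's theorem, we can choose distinct nonneighbors in $K$ for the vertices of $R - X$. Add each vertex of $R-X$ to the singleton chosen for it.
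\end{proof}

\subsection{Doing the coloring}
A \emph{piece} is a nonempty intersection of a cluster with $V(H)$. Call a piece $D$ \emph{good} if it can be partitioned into at most $q$ independent sets, each sending at most $q/3$ edges to $H - D$.

\begin{lem}\label{Glue}
If every vertex of $H$ lies in a big clique, then some piece is not good.
\end{lem}
\begin{proof}
The pieces partition $V(H)$. Suppose all are good, and fix a partition of each as in the definition. Form a graph $F$ whose vertices are these independent sets, joining two sets from different pieces when $H$ has an edge between them. Then $\Delta(F) \leq q/3$. By Theorem \ref{Strong}, $F$ has a proper $q$-coloring in which sets from the same piece get distinct colors. Giving each vertex of $H$ the color of its set yields a $q$-coloring of $H$, a contradiction.
\end{proof}

\subsection{Dense neighborhoods}
It remains to find the big cliques.

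\begin{lem}\label{DenseGivesClique}
Each $x \in V(H)$ lies in a clique on more than $d(G_x) - 5k + 3$ vertices.
\end{lem}
\begin{proof}
Let $\pi$ be a $q$-coloring of $H - x$. By Lemma \ref{Stuck}, there is a set $U$ of $q$ stuck neighbors of $x$, one of each color. We get $G[U]$ from $G_x$ by deleting at most $k$ vertices, and each deletion lowers the average degree by less than $2$. So $d(G[U]) > d(G_x) - 2k$.

Call an edge $uy$ of $G[U]$ \emph{mutual} if $y \in O_u$ and $u \in O_y$. For $u \in U$, Lemma \ref{Unique} shows that at most $k+1$ vertices of $(N(u) \cap U) \cup \set{x}$ lie outside $O_u$, and $x$ is one of them. Hence at most $k\card{U}$ edges of $G[U]$ are not mutual. Therefore some $y \in U$ is joined by mutual edges to a set $M \subseteq U$ with
\[\card{M} \geq d(G[U]) - 2k > d(G_x) - 4k.\]

Suppose $u \in M \cap O_x$ and $u' \in M - u$ are nonadjacent. Give both $u$ and $u'$ the color $\pi(y)$, give $y$ the color $\pi(u')$, and give $x$ the color $\pi(u)$. These three colors are distinct. Since $y \in O_u \cap O_{u'}$, $u' \in O_y$ and $u \in O_x$, we get a proper $q$-coloring of $H$, which is impossible.

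So every nonadjacent pair in $M$ lies in $M - O_x$. As $x$ sees all $q$ colors, Lemma \ref{Unique} gives $\card{M - O_x} \leq k$. Thus we can make $M$ a clique by deleting at most $k-1$ vertices. Adding $x$ and $y$ gives a clique on at least $\card{M} - k + 3$ vertices.
\end{proof}

\begin{thm}[Rabern]\label{Main}
Let $k \geq 0$ and let $G$ have maximum degree $\Delta$. If $\omega(G) \leq \Delta - 2k$ and $d(G_v) \geq \frac{6k^2}{6k^2+1}\Delta + k + 6$ for all $v \in V(G)$, then $\chi(G) \leq \Delta - k$.
\end{thm}
\begin{proof}
Since $d(G_v) \leq \Delta - 1$, we have $\Delta \geq (6k^2+1)(k+7)$. The case $k=0$ follows from Brooks' theorem, which says that $\chi \leq \max\set{\omega, \Delta}$ when $\Delta \geq 3$. Suppose $G$ is a counterexample with $k \geq 1$, and take $q$ and $H$ as in Section \ref{ToolSection}. We have
\[\frac{\Delta}{6k^2+1} + 4k - 8 \leq \frac{q}{6}.\]
Indeed, for $k=1$ the left side is $\frac{\Delta}{7} - 4$, and for $k \geq 2$ we have $\Delta \geq 100k$, so the left side is at most $\frac{2\Delta}{25}$. By Lemma \ref{DenseGivesClique}, each vertex of $H$ therefore lies in a clique on at least $\Delta + 1 - q/6$ vertices.

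Use the decomposition with $t = \Delta + 1 - \floor{q/6}$ and $s = \floor{q/6}$. Every vertex of $H$ lies in a big clique. By Lemma \ref{Pairs}, each piece splits into at most $q$ independent sets of size at most two, and each of these sends at most $2s \leq q/3$ edges to other pieces. So every piece is good, contradicting Lemma \ref{Glue}.
\end{proof}

\section{Lowering the coefficient to two thirds}\label{TwoThirdsSection}
The proof above needs $s \leq q/6$ because a pair may send $2s$ edges out of its piece. But pairs are needed only in pieces with more than $q$ vertices. We show that the vertices of such pieces have few outside neighbors, which lets $s$ grow to nearly $q/3$.

\subsection{Pieces are almost complete}
For $k=1$, statements related to the next lemma are proved by list coloring in \cite[Lemma 4.1]{rabern} and \cite[Lemma 2.1]{wang}.

\begin{lem}\label{FewNonneighbors}
Suppose $t > \frac23\Delta + k + 1$. If $D$ is a piece and $x \in D$, then $x$ has at most $2k-1$ nonneighbors in $D - x$.
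\end{lem}
\begin{proof}
The hypothesis says that $t > 2s + 3k + 1$. Let $Q$ be a big clique containing $x$, let $B$ be the set of nonneighbors of $x$ in $D - x$, and let $\pi$ be a $q$-coloring of $H - x$. Since $x$ sees all $q$ colors, Lemma \ref{Unique} gives $A \subseteq (Q - x) \cap O_x$ with $\card{A} = t - 1 - k > 0$. For $y \in A$, moving the color of $y$ to $x$ gives a $q$-coloring $\pi_y$ of $H - y$.

We count the pairs $(y,b) \in A \times B$ such that $b$ is a free neighbor of $y$ under $\pi_y$. By Lemma \ref{Stuck}, there are at most $k\card{A}$ of them.

Fix $b \in B$. A big clique containing $b$ meets $Q$ in at least $t-s$ vertices, none of which is $x$ or $b$. So $b$ has at least $t - s - k$ neighbors $y \in A$. In passing from $\pi$ to $\pi_y$, the only change on $N(b)$ is that $y$ loses its color. If $b$ is free under $\pi$, then it is free under every $\pi_y$. If $b$ is stuck under $\pi$, then it is free under $\pi_y$ whenever $y \in O_b$ under $\pi$. By Lemma \ref{Unique}, this excludes at most $k+1$ of its neighbors in the clique $A$. In either case, $b$ is in at least $t - s - 2k - 1 > \card{A}/2$ pairs. Hence $\card{B} < 2k$.
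\end{proof}

\subsection{Doing the coloring}
\begin{lem}\label{TwoThirds}
Let $\Delta \geq 19k - 6$. Suppose that $\omega(G) \leq \Delta - 2k$, or that $k=1$ and $\omega(G) < \Delta$. Then some vertex of $H$ lies in no clique on more than $\frac23\Delta + k + 1$ vertices.
\end{lem}
\begin{proof}
Suppose not, and let $t$ be the least integer exceeding $\frac23\Delta + k + 1$. We contradict Lemma \ref{Glue} by showing that every piece $D$ is good. If $\card{D} \leq q$, then singletons work, since $s < \frac{\Delta}{3} - k \leq \frac{q}{3}$.

So assume $\card{D} \geq q + 1$. By Lemma \ref{FewNonneighbors}, each vertex of $D$ has at least $q + 1 - 2k$ neighbors in $D$, and hence at most $3k - 1$ outside $D$. Since $\Delta \geq 19k-6$, we have $2(3k-1) \leq q/3$. It is therefore enough to partition $D$ into at most $q$ independent sets of size at most two.

If $\omega(G) \leq \Delta - 2k$, then Lemma \ref{Pairs} does this. If $k = 1$, then the nonadjacent pairs in $D$ are disjoint by Lemma \ref{FewNonneighbors}, and we take these pairs and the remaining singletons. Choosing one vertex from each set gives a clique, so there are at most $\omega(G) \leq q$ sets.
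\end{proof}

Applying Lemma \ref{TwoThirds} to a supposed counterexample gives the following at once.

\begin{thm}\label{TwoThirdsClique}
Let $k \geq 1$ and let $G$ have maximum degree $\Delta \geq 19k - 6$. Suppose that $\omega(G) \leq \Delta - 2k$, or that $k = 1$ and $\omega(G) < \Delta$. If each vertex lies in a clique on more than $\frac23\Delta + k + 1$ vertices, then $\chi(G) \leq \Delta - k$.
\end{thm}

To recover \cite[Theorem 5.4]{rabern}, suppose $\omega(G) \leq \Delta - 2k$ and each vertex lies in a clique on at least $\frac{2k}{2k+1}\Delta + 2k + 1$ vertices. This number exceeds $\frac23\Delta + k + 1$. It is also at most $\Delta - 2k$, which forces $\Delta \geq (2k+1)(4k+1) \geq 19k - 6$.

\begin{thm}\label{TwoThirdsDense}
Let $k \geq 1$ and let $G$ have maximum degree $\Delta$. Suppose that $\omega(G) \leq \Delta - 2k$, or that $k = 1$ and $\omega(G) < \Delta$. If $d(G_v) \geq \frac23\Delta + 7k - 3$ for all $v \in V(G)$, then $\chi(G) \leq \Delta - k$.
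\end{thm}
\begin{proof}
From $d(G_v) \leq \Delta - 1$ we get $\Delta \geq 21k - 6$. If $G$ is a counterexample, then Lemma \ref{DenseGivesClique} puts each vertex of $H$ in a clique on more than $\frac23\Delta + 2k \geq \frac23\Delta + k + 1$ vertices. This contradicts Lemma \ref{TwoThirds}.
\end{proof}

\section{Independent transversals}\label{TransversalSection}
We finish by proving Lemma \ref{Transversal}. The argument is Haxell's \cite{haxell2011}, based on work of Haxell and Szab\'o \cite{haxellszabo}. A more detailed version appears in \cite[Section 7]{rabern}.

\begin{lem}\label{Domination}
Let $V_1, \ldots, V_r$ be disjoint vertex sets in a graph $F$. Suppose $V_2, \ldots, V_r$ have an independent transversal but $V_1, \ldots, V_r$ do not. Then there are $J \subseteq \set{1, \ldots, r}$ with $1 \in J$ and a set $S$ of at most $2(\card{J}-1)$ vertices such that each vertex of $\bigcup_{i \in J} V_i$ has a neighbor in $S$.
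\end{lem}
\begin{proof}
We induct on $r$. If $V_1 = \emptyset$, as must happen when $r=1$, take $J = \set{1}$ and $S = \emptyset$. Otherwise pick $x \in V_1$. It suffices to prove the conclusion in a spanning subgraph of $F$, so we may assume that deleting any edge creates an independent transversal of $V_1, \ldots, V_r$.

The vertex $x$ has a neighbor $y$ in the given transversal of $V_2, \ldots, V_r$, say $y \in V_2$. Let $T$ be an independent transversal of $V_1, \ldots, V_r$ in $F - xy$. Then $x, y \in T$. Put $W \DefinedAs N(x) \cup N(y)$ and consider the $r-1$ sets
\[(V_1 \cup V_2) - W, \quad V_3 - W, \quad \ldots, \quad V_r - W.\]
The set $T - \set{x,y}$ is an independent transversal of all but the first. The whole list has no independent transversal, since adding $x$ or $y$ to one would give an independent transversal of $V_1, \ldots, V_r$. Apply induction to this list. Then replace the index of the first set by the two indices $1$ and $2$, and add $x$ and $y$ to $S$.
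\end{proof}

\begin{proof}[Proof of Lemma \ref{Transversal}]
By induction on $r$, the sets $V_2, \ldots, V_r$ have an independent transversal, which is empty if $r=1$. If $V_1, \ldots, V_r$ have none, take $J$ and $S$ from Lemma \ref{Domination}. At most $2h(\card{J}-1)$ vertices have a neighbor in $S$, but $\card{\bigcup_{i \in J} V_i} \geq 1 + 2h(\card{J}-1)$, a contradiction.
\end{proof}

\end{document}
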